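\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\numberwithin{equation}{section}

\def\eps{{\epsilon}}
\def\C{{\mathbb C}}
\def\D{{\mathbb D}}
\def\R{{\mathbb R}}
\def\S{{\mathbb S}}
\def\T{{\mathbb T}}
\def\Z{{\mathbb Z}}
\def\cU{{\mathcal U}}
\def\cD{{\mathcal D}}
\def\ov{\overline}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\title[Generic $m$-parameter perturbations of parabolic points]{Generic $m$-parameter perturbations of parabolic singular points of large codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

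\begin{document}

\begin{abstract}
A generic $m$-parameter unfolding of a parabolic point $\dot z=z^{k+1}+o(z^{k+1})$ is modelled on the family $\dot z=z^{k+1}+Q(z)$, $\deg Q<m$. For every $m\geq2$ and large $k$, we describe its bifurcation diagram near almost every parameter. The diagram is governed by the vector field $\dot z=Q(z)$ in the unit disk. If no trajectory of $Q$ crosses the disk, the diagram is a cubic grid of mesh $2\pi/k$ in $2r-2$ directions, where $r$ is the number of zeros of $Q$ in the disk. Otherwise, a typical region of structural stability has inradius and diameter of order $k^{-2}$, and the number of regions needed to cover all but a small set of parameters is of exact order $k^{4m-2}$. In particular, every generic $m$-parameter unfolding displays at least $c_mk^{4m-2}$ different phase portraits.
\end{abstract}

\maketitle

\section{Introduction}

A singular point of multiplicity $k+1$ of a holomorphic vector field in $\C$, or parabolic point of codimension $k$, needs $k$ parameters to be completely unfolded \cite{Ko}. The real dynamics of the complete unfolding is modelled on the monic centered polynomial vector fields of degree $k+1$. These were classified by Douady, Estrada and Sentenac \cite{DES} in the structurally stable case, and by Branner and Dias \cite{BD} in general. There are $\frac1{k+1}\binom{2k}{k}$ stable phase portraits, each occupying one cell of the parameter space.

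When only $m<k$ parameters are available, a generic unfolding reduces after rescaling to
\begin{equation}\label{family}
\dot z=P_\eps(z)=z^{k+1}+Q_\eps(z),\qquad Q_\eps(z)=\eps_{m-1}z^{m-1}+\dots+\eps_1z+\eps_0 .
\end{equation}
Klime\v{s} and Rousseau \cite{KR} ask for a description of this situation. The case $m=1$ is due to Ch\'eritat and Rousseau \cite{CR}, who find $2k$ regions of structural stability. For $m=2$, the paper \cite{KR} locates the singular points, lists the types of bifurcations, and reduces the bifurcation diagram to the shape of the \emph{periodgon}, the polygon of the periods. The subfamily $\eps_0=0$ of the case $m=3$ is studied in \cite{R}. In all these works $P_\eps$ has at most three terms. We know of no earlier description for general $m$, and of no earlier determination of the size or growth rate of the regions for $m=2$.

Here we treat all $m\geq2$ at once, for large $k$. The bifurcation diagram is conic, so we may take $\eps$ on the unit sphere of $\C^m$. Then $z^{k+1}$ is negligible inside the unit circle and dominant outside it. The circle takes the place of the pole at infinity, and what remains is the vector field
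\begin{equation}\label{limit}
\dot z=Q_\eps(z),\qquad |z|\leq1,
\end{equation}
which does not depend on $k$. According to its dynamics, the sphere splits, up to a null set, into $m$ open sets $\cU_1,\dots,\cU_{m-1},\cD$. The main result, Theorem~\ref{main}, describes the bifurcation diagram in each of them.

In $\cU_r$, the field \eqref{limit} has $r$ singular points and no trajectory crosses the disk. The only bifurcations of \eqref{family} then occur when a singular point near the circle becomes a center. They form a cubic grid of mesh $2\pi/k$. Its $2r-2$ coordinates are, in the limit, the points where \eqref{limit} is tangent to the circle.

In $\cD$, some trajectories of \eqref{limit} cross the disk, and they carry of the order of $k^2$ different homoclinic bifurcations. We show that these cut the parameter space as finely as their number allows: a typical region has inradius and diameter of order $k^{-2}$. The sphere has dimension $2m-1$, and this gives at least $c\,k^{4m-2}$ phase portraits. The exponent is sharp in two senses. Where $Q_\eps$ has no zero in the closed disk, every closed ball is cut into $O(k^{4m-2})$ regions. Near almost every other parameter, the same bound holds after discarding a set of measure $O(k^{-A})$, for any $A$. We do not prove this bound for the total number of regions on the sphere (see Section~\ref{sec:perspectives}).

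The key point in $\cD$ is a rigidity property: a generic $Q_\eps$ cannot be deformed, even infinitesimally, without changing the map that sends the entry point of a trajectory to its exit point. The reason is that a certain rational $1$-form is not a pullback, an idea familiar from differential algebra \cite{HI}. The homoclinic bifurcations correspond to lattice points on the graph of a perturbation of this map. We control them by a second moment argument, in the spirit of the work of Sinai and Major on lattice points near random curves (see \cite{Ma}). The upper bounds use the periodic domains of \cite{KR} and o-minimality \cite{DSp,Ba}. A similar role of the unit circle in large degree is known for the Julia sets of $z^n+Q(z)$ \cite{BS,BK}.

\medskip

Finally, we show that all the stable phase portraits of \eqref{family} occur in every generic $m$-parameter unfolding.

\section{Parameter space of the family \eqref{family}}

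Throughout, $m\geq2$ is fixed and $k\geq m$. We omit the index $\eps$ when possible, and write
$$\delta=1/k,\qquad d=2m-1,\qquad q(z)=Q(z)/z .$$
The open unit disk is $\D$ and the unit circle is $\T$. Constants never depend on $k$.

\subsection{Symmetries}
Dilations of $z$ and of time act on the family by $\eps_l\mapsto\zeta^{k+1-l}\eps_l$, $\zeta>0$. Each nonzero orbit meets the sphere
$$\S=\{\eps\in\C^m:\ |\eps_0|^2+\dots+|\eps_{m-1}|^2=1\}$$
exactly once. We therefore work on $\S$, with its Euclidean measure $\mu$.

The change $z\mapsto e^{i\beta/k}z$ conjugates the \emph{rotated vector field} $e^{i\beta}P_\eps$ to $P_{R_\beta\eps}$, where
\begin{equation}\label{rotation}
(R_\beta\eps)_l=e^{i\beta(k+1-l)/k}\eps_l .
\end{equation}
The maps $R_\beta$ are isometries of $\S$.

\subsection{Regular parameters}
Let $\Omega\subset\S$ be the set where $Q$ has no zero on $\T$ and only simple zeros in $\D$. It is open and of full measure. It is invariant under the compact group of maps $Q(z)\mapsto e^{ia}Q(e^{ib}z)$, which contains all the $R_\beta$. The letter $K$ will denote a compact subset of $\Omega$. After enlarging it, we always assume that $K$ is invariant under this group.

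\section{Polynomial vector fields in $\C$ and in the disk}

\subsection{The phase portrait}
We recall some facts from \cite{DES,BD}. A monic polynomial vector field of degree $k+1$ has $2k$ \emph{separatrices} $s_j$, $j\in\Z_{2k}$, with asymptotic directions
$$\phi_j=j\pi/k .$$
Those with $j$ odd come from $\infty$ and those with $j$ even go to $\infty$, in finite time. Two separatrices that coincide form a \emph{homoclinic loop}. Every half-trajectory is periodic, or tends to a singular point, or tends to $\infty$ along a separatrix. A periodic trajectory surrounds a center, and the union of the periodic trajectories around a center is unbounded.

The vector field is \emph{structurally stable} if its singular points are simple and it has no homoclinic loop. This is an open condition. In that case every singular point is a sink or a source, and every separatrix lands at one of them.

\begin{definition}
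\begin{enumerate}
\item The \emph{phase portrait} of a structurally stable field is the partition of $\Z_{2k}$ according to the landing points of the $s_j$. It is locally constant, and is equivalent to the combinatorial invariant of \cite{DES}.
\item The \emph{bifurcation diagram} $\Sigma_k$ is the set of $\eps\in\S$ for which \eqref{family} is not structurally stable. The components of $\S\smallsetminus\Sigma_k$ are the \emph{regions}.
\end{enumerate}
\end{definition}

\subsection{Periodic domains and homoclinic loops}
A simple singular point with eigenvalue $\lambda$ has \emph{period} $\nu=2\pi i/\lambda$, and is a center of $e^{i\arg\nu}P$. Following \cite{KR}, its \emph{periodic domain} is the union of the point and of the periodic trajectories of $e^{i\arg \nu}P$ around it. The \emph{periodgon} has the periods as sides, in the clockwise order in which the periodic domains reach $\infty$. The following facts are standard.

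\begin{lemma}\label{loops}
Suppose that $P_\eps$ has simple roots, and let $\gamma$ be a homoclinic loop of $e^{i\beta}P_\eps$.
\begin{enumerate}
\item The loop $\gamma$ meets no periodic domain.
\item If one side of $\gamma$ contains $p$ singular points, its opening at $\infty$ is $(2p-1)\pi/k$. The integral $\tau(\eps)=\int_\gamma dz/P_\eps$ has argument $\beta$, and equals the sum of their periods up to sign.
\item Continue $\tau$ analytically. For $\eps'$ near $\eps$, the field $e^{i\arg\tau(\eps')}P_{\eps'}$ has a homoclinic loop.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Two rotated fields make a constant angle. So a trajectory of one that meets a periodic trajectory of the other is bounded in at least one direction of time.

(2) Let $A$ be the opening. Close up $\gamma$ by an arc of a large circle, which it meets at right angles in the limit. The tangent to the closed curve turns by $2\pi$, hence by $\pi-A$ along $\gamma$. So $\arg P$ varies by $\pi-A$ along $\gamma$ and by $(k+1)A$ along the arc, and $kA+\pi=2\pi p$. The number $e^{-i\beta}\tau$ is the travel time along $\gamma$, and $\tau$ is computed by residues.

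(3) The two separatrices forming $\gamma$ depend continuously on $(\eps',\beta')$ and enter a fixed small flow box. In the time coordinate of the box, their heights differ by $\Im(e^{-i\beta'}\tau(\eps'))$.
\end{proof}

\subsection{The vector field $Q$ in the unit disk}
Let $\eps\in\Omega$ and $\kappa(z)=\Re(zq'(z)/q(z))$. Along the trajectories of $Q$,
\begin{equation}\label{radial}
\tfrac{d}{dt}\log|z|=\Re q,\qquad\text{and}\qquad\tfrac{d^2}{dt^2}\log|z|=-|q|^2\kappa\quad\text{where }\Re q=0 .
\end{equation}
Note also that $\kappa(e^{i\phi})=\frac{d}{d\phi}\arg q(e^{i\phi})$.

\begin{definition}
\begin{enumerate}
\item A \emph{tangency} is a point of $\T$ where $\Re q=0$. It is \emph{simple} if $\kappa\neq0$ there, and \emph{interior} if $\kappa>0$.
\item An \emph{arc} is a piece of trajectory of $Q$, of positive duration, contained in $\ov\D$ and with both ends on $\T$. It is a \emph{chord} if it meets $\T$ only at its ends, and transversally.
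\item $\cD$ is the set of $\eps\in\Omega$ for which there is a chord.
\item $\cU_r$ is the set of $\eps\in\Omega$ for which $Q$ has $r$ zeros in $\D$, only simple tangencies, and no arc.
\end{enumerate}
\end{definition}

Chords are dividing trajectories in the sense of \cite{KR}.

\begin{proposition}\label{phases}
\begin{enumerate}
\item If $\eps\in\cU_r$, then $r\geq1$ and there are exactly $2r-2$ tangencies, all interior. Every point of $\D$ tends, without leaving $\D$, to a hyperbolic sink in positive time or to a hyperbolic source in negative time.
\item The sets $\cU_1,\dots,\cU_{m-1},\cD$ are disjoint, open and nonempty. Their union has full measure in $\S$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) By \eqref{radial}, there are short chords near any tangency with $\kappa<0$. So all tangencies are interior, and the curve $q(\T)$ always crosses the imaginary axis counterclockwise. Its winding number is $r-1$, which gives $2r-2$ crossings.

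There is no center in $\D$: one of its periodic trajectories would lie in $\ov\D$ and touch $\T$, giving an arc. Since there is no arc, each point of $\D$ has a half-trajectory in $\D$. This half-trajectory must tend to a sink or a source.

(2) The set $\cD$ is open and contains $Q=1$. Suppose that parameters having arcs converge to a point of $\cU_r$, and consider a point of minimal modulus on each arc. These points cannot accumulate in $\D$, because the convergence in (1) persists under perturbation. They cannot accumulate on $\T$, because \eqref{radial} would give a tangency with $\kappa\leq0$. Hence $\cU_r$ is open.

The set $\cU_1$ contains $Q=z$. For $r\geq2$, take a structurally stable $Q_0$ of degree $r$. It has $\kappa>0$ outside some disk, so by \eqref{radial} every local minimum of $|z|$ along a trajectory lies in that disk. By compactness, each point of that disk has a half-trajectory bounded by a uniform constant. So a positive multiple of $Q_0(\rho z)$ belongs to $\cU_r$ for large $\rho$.

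For the last claim, fix $Q$ in $\Omega$ and consider $e^{i\vartheta}Q$. For all but finitely many $\vartheta\in[0,2\pi)$, the tangencies are simple. Suppose that for such a $\vartheta$ there is an arc but no chord. Then all tangencies are interior, and there is an arc meeting $\T$ only at its ends. Both ends are tangencies: if only one were, trajectories through suitable nearby points of $\T$ would be chords.

Follow these two tangencies as $\vartheta$ varies, and let $\tau(\vartheta)=e^{-i\vartheta}\int dz/Q$ be the complex time between them. The contributions of the moving ends to $\tau'$ are real, by tangency. So $\Im\tau'=-\tau\neq0$ at our value of $\vartheta$, which is thus an isolated zero of one of countably many analytic branches of $\Im\tau$. Only countably many $\vartheta$ are exceptional, and Fubini's theorem concludes the proof.
\end{proof}

\begin{example}
The set $\cU_1$ consists of the parameters for which $\Re q$ does not vanish on $\T$. For $m=2$ it is $\{|\Re\eps_1|>|\eps_0|\}$, and $\cD$ is its complement up to a null set.
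\end{example}

\section{The bifurcation diagram of \eqref{family}}

\begin{theorem}\label{main}
Let $m\geq2$. Each of the following statements holds for all sufficiently large $k$, with neighborhoods and constants independent of $k$.
\begin{enumerate}
\item Every point of $\cU_r$ has a neighborhood $B$ such that
$$\Sigma_k\cap B=\bigcup_{a=1}^{2r-2}\Big\{\eps\in B:\ \Theta_a(\tfrac1k,\eps)\in\tfrac{2\pi}{k}\Z\Big\}.$$
The functions $\Theta_a(\delta,\eps)$ are real analytic near $\delta=0$. The $\Theta_a(0,\eps)$ are the arguments of the tangencies, and they define a submersion $B\to\R^{2r-2}$.
\item In $\cD$ the regions have size $k^{-2}$:
\begin{enumerate}
\item For every $\eta>0$ there is $C$ with the following property. Every $\eps\in\cD$ outside a set of measure at most $\eta$ belongs to a region that contains the ball of radius $C^{-1}k^{-2}$ about $\eps$, and is contained in the ball of radius $Ck^{-2}$.
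\item Every nonempty open subset of $\cD$ contains at least $c\,k^{4m-2}$ different phase portraits, for some $c>0$.
\end{enumerate}
\item The exponent $4m-2$ is sharp:
\begin{enumerate}
\item For every compact $K\subset\Omega$ and every $A>0$, the set $K$ is covered by $O(k^{4m-2})$ regions and a set of measure $O(k^{-A})$.
\item Let $B\subset\S$ be a closed ball on which $Q$ has no zero in $\ov\D$. Then the number of components of $B\smallsetminus\Sigma_k$ lies between $c\,k^{4m-2}$ and $Ck^{4m-2}$, for some $c,C>0$.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{proof}
The proof rests on the next four sections. Part (1) is proved in Section~\ref{sec:undivided}. Part (2)(a) follows from Propositions~\ref{diameter} and~\ref{inradius}, after covering most of $\cD$ by finitely many of the neighborhoods in Proposition~\ref{diameter}.

By Proposition~\ref{diameter} again, an open subset of $\cD$ contains a set of stable parameters, of measure bounded below, in which each phase portrait occupies a measure $O(k^{-2d})$. Since $2d=4m-2$, this gives (2)(b).

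The upper bounds in (3) are proved in Section~\ref{sec:count}. If $Q$ has no zero in $\ov\D$, then every trajectory leaves $\D$ in both directions and there are finitely many tangencies. So $\eps\in\cD$, and the lower bound in (3)(b) follows from (2)(b).
\end{proof}

\begin{corollary}
As $k\to\infty$, the diagram $\Sigma_k$ converges in the Hausdorff topology to the set of $\eps\in\S$ for which $\Re q$ vanishes somewhere on $\T$.
\end{corollary}

\begin{proof}
By (1), each compact subset of $\cU_1$ is eventually disjoint from $\Sigma_k$. The set $\S\smallsetminus\cU_1$ is the closure of the open set where $\Re q$ changes sign on $\T$. Almost every point of this open set lies in $\cD$ or in some $\cU_r$ with $r\geq2$. By (1) and (2)(a), the distance from such a point to $\Sigma_k$ tends to $0$.
\end{proof}

\section{The singular points and their periodic domains}

In this section $\eps\in K$, $k$ is large, and all estimates are uniform on $K$.

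\subsection{Inner and outer singular points}

\begin{proposition}\label{roots}
Let $Q$ have $r$ zeros in $\D$. All roots of $P$ are simple. There are $r$ \emph{inner} roots, exponentially close to these zeros, and $k+1-r$ \emph{outer} roots $z_l$. When cyclically ordered by argument, the outer roots and their eigenvalues satisfy
\begin{gather}
\log|z_l|=O(\delta),\qquad \log(z_{l+1}/z_l)=2\pi i\delta+O(\delta^2),\notag\\
\lambda_l=-kq(z_l)+z_lq'(z_l),\qquad \arg(\lambda_{l+1}/\lambda_l)=2\pi\delta\,\kappa(z_l)+O(\delta^2).\label{eigen}
\end{gather}
\end{proposition}

\begin{proof}
Fix a thin annulus around $\T$ on which $|Q|\geq c$. In the coordinate $x=\log z$ it lifts to a vertical strip, where
\begin{equation}\label{xi}
P=Q\cdot(1-e^{k\xi}),\qquad \xi(x)=x-\delta\log(-q(e^x)).
\end{equation}
Since $\xi'=1+O(\delta)$, the map $\xi$ is univalent and bi-Lipschitz on the strip. The roots in the annulus are given by $\xi=2\pi il\delta$, $l\in\Z$. There are $k+1-r$ of them, because $\xi(x+2\pi i)=\xi(x)+2\pi i\delta(k+1-r)$. The formulas follow, using $z_l^k=-q(z_l)$. Rouch\'e's theorem gives the inner roots.
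\end{proof}

\subsection{A chart at infinity}
Put $z=e^{i\phi}w^{-\delta}$, with $w$ on the Riemann surface of the logarithm, and $T=kt$. If $\phi=\phi_j$ with $j$ odd, then $w=-z^{-k}$ and \eqref{family} becomes
\begin{equation}\label{chart}
\frac{dw}{dT}=1-w\,q(e^{i\phi}w^{-\delta}).
\end{equation}
This equation makes sense for every $\phi$ in a bounded subset of $\C$, and so interpolates between the separatrices. As $k\to\infty$, it converges locally uniformly to $dw/dT=1-q_0w$, where $q_0=q(e^{i\phi})$.

\begin{lemma}\label{W}
There is $T_1>0$ such that, for large $k$, equation \eqref{chart} has a univalent solution $W(T)=T(1+O(|T|^{1/2}))$ on $\{0<|T|<T_1,\ |\arg T|<2\pi\}$. It is holomorphic in $(\phi,\eps)$ and converges as $k\to\infty$ to
$$W_\infty(T)=(1-e^{-q_0T})/q_0 .$$
If $\phi=\phi_j$ with $j$ odd, the rays $\arg T=0$ and $\arg T=\pi$ parametrize the germs at $\infty$ of $s_j$ and $s_{j-1}$.
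\end{lemma}

\begin{proof}
The exponents of $w$ in $wq$ lie in $[1-(m-2)\delta,1+\delta]$. Hence $|wq|\leq C|w|^{1/2}$ for $|w|\leq1$, $|\arg w|\leq3\pi$. For small $|w|$, the function $T(w)=\int_0^w dw/(1-wq)$ therefore satisfies
$$\log T=\log w+O(|w|^{1/2}),\qquad \frac{d\log T}{d\log w}=1+O(|w|^{1/2}).$$
So it is univalent on a half-strip in the coordinate $\log w$, and $W$ is its inverse. The limit is obtained by dominated convergence.
\end{proof}

\subsection{The periodic domains}

\begin{proposition}\label{ends}
The periodic domain of an outer root $z_l$ is bounded by one homoclinic loop. It has opening $\pi/k$ at $\infty$, and the direction $\alpha_l$ of its bisector satisfies $\alpha_l=\arg z_l+O(\delta^2)$ and
\begin{equation}\label{spacing}
k(\alpha_{l+1}-\alpha_l)=2\pi+2\pi\delta\,\kappa(z_l)+O(\delta^2).
\end{equation}
\end{proposition}

\begin{proof}
We first prove all but \eqref{spacing}, together with the congruence
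\begin{equation}\label{congruence}
k\alpha_l\equiv\arg\lambda_l\pmod{2\pi}.
\end{equation}
These statements are invariant under \eqref{rotation}, so we may assume that $\lambda_l\in i\R^+$. Since $z_l^k=\delta\lambda_l+O(\delta)$, there is an odd $j$ with $k\arg z_l=j\pi-\frac\pi2+O(\delta)$. We claim that $s_j$ and $s_{j-1}$ form a loop surrounding only $z_l$.

It suffices to prove this along sequences $k\to\infty$ for which $q(e^{i\phi_j})$ converges. The limit is $-ib$ with $b>0$, and
$$W_\infty(T)=\tfrac ib(1-e^{ibT}),\qquad 0<T<2\pi/b,$$
describes a circle on which $\arg w$ goes from $0$ to $\pi$. By Hurwitz's theorem and the bound on $wq$ near $0$, the only singular point with $|w|<3/b$ and $|\arg w-\frac\pi2|<\pi$ is $z_l$. It tends to the center of the circle.

Fix $T_2$ slightly smaller than $2\pi/b$. For large $k$, the separatrix $s_j$ follows the circle up to time $T_2$. It is then at a point $W(T_*)$ with $\arg T_*$ close to $\pi$. Returning to $w=0$ along the image of the segment $[T_*,0]$, we get a path from $z=\infty$ to itself that surrounds $z_l$ once and no other root. By residues, $T_2-T_*=k\nu_l$, which is real. Hence $\arg T_*=\pi$, and the claim follows.

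The inside of this loop contains the center $z_l$, no other singular point and no separatrix. So it is the periodic domain, and $k\alpha_l=j\pi-\frac\pi2$. This proves the first statements and \eqref{congruence}.

Now $k(\alpha_{l+1}-\alpha_l)=2\pi+O(\delta)$. By \eqref{congruence} it equals $2\pi+\arg(\lambda_{l+1}/\lambda_l)$, and \eqref{eigen} gives \eqref{spacing}.
\end{proof}

An \emph{admissible sum} is the sum of the periods of a set of consecutive outer roots and of any set of inner roots. There are $O(k^2)$ admissible sums.

\begin{corollary}\label{admissible}
\begin{enumerate}
\item If $\gamma$ is a homoclinic loop of a rotated field, then $\int_\gamma dz/P$ is an admissible sum up to sign, and has modulus at least $T_1\delta$.
\item The set of $\eps\in K$ for which some nonzero admissible sum makes an angle at most $x$ with the real axis has measure at most $Ck^2x$.
\end{enumerate}
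\end{corollary}

\begin{proof}
(1) By Lemma~\ref{loops}(1), each periodic domain lies on one side of $\gamma$. By Proposition~\ref{ends}, the outer roots on one side are therefore consecutive. The lower bound is the time spent in the chart of Lemma~\ref{W}.

(2) The map $R_\beta$ multiplies all admissible sums by $e^{-i\beta}$. For fixed $\eps$, the $\beta\in[0,\pi]$ for which $R_\beta\eps$ lies in the set thus have measure $O(k^2x)$. Integrate over $K$ and use the invariance of $\mu$.
\end{proof}

\begin{lemma}\label{lowerP}
Outside the periodic domains, $|P(z)|\geq c\max(1,|z|)^{m-1}$.
\end{lemma}

\begin{proof}
Let $z_*$ be a root with eigenvalue $\lambda$, and suppose that $|P'/\lambda-1|\leq\frac14$ on the disk of radius $\rho$ about $z_*$. The linearizing coordinate $H=\exp(\lambda\int dz/P)$ satisfies $\Re((z-z_*)H'/H)>0$ on this disk, so it is univalent there. By Koebe's theorem, applied to $H$ and to its inverse, the periodic domain contains the disk of radius $\rho/16$.

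We can take $\rho=c$ for the inner roots. For the outer roots we can take $\rho=c\delta$, since $|\lambda_l|\geq ck$ and $P''=O(k^2)$ near $z_l$. Outside these disks, the estimate follows from \eqref{xi} in the annulus. It follows from $P\to Q$ on the inner side of the annulus, and from the dominance of $z^{k+1}$ on the outer side.
\end{proof}

\section{The homoclinic bifurcations}

\subsection{Separatrices entering the disk}
Let $\Phi_\eps^t$ be the flow of $Q_\eps$.

\begin{lemma}\label{enter}
Suppose that $\Re q(e^{i\phi_*})<0$ for a parameter $\eps_*$ and a real $\phi_*$. For small $t_0>0$ there are holomorphic functions $a_k(\phi,\eps)$, defined on a fixed complex neighborhood $V$ of $(\phi_*,\eps_*)$, with the following properties.
\begin{enumerate}
\item $a_k(\phi,\eps)\to\Phi^{t_0}_\eps(e^{i\phi})$ uniformly on $V$.
\item If $j$ is odd and $(\phi_j,\eps)\in V$, then $s_j$ is at $a_k(\phi_j,\eps)$ at time $t_0$ after leaving $\infty$. Until then it follows, within $O(\delta)$ in the coordinate $\log z$, the ray from $\infty$ to $e^{i\phi_j}$ and then the trajectory of $Q$.
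\end{enumerate}
If $\Re q(e^{i\phi_*})>0$, the same holds for even $j$ with time reversed.
\end{lemma}

\begin{proof}
Choose $V$ and $\eta,c>0$ so that $\Re q(e^{i\phi+x})\leq-2c$ for $|x|\leq\eta$. Then $W_\infty(T)\neq0$ for $T>0$, and $|W_\infty(T_3)|>2/c$ for some $T_3$, uniformly on $V$. For large $k$, the solution $W$ therefore extends to $(0,T_3]$ with bounded argument and modulus, and $|W(T_3)|>1/c$.

In the variable $x=-\delta\log w$, equation \eqref{chart} reads
$$\dot x=-e^{kx}+q(e^{i\phi+x}).$$
At time $t=\delta T_3$ we have $x=O(\delta)$ and $|e^{kx}|<c$. From then on, $\Re\dot x\leq-c$ as long as $|x|\leq\eta$, so that $\int|e^{kx}|\,dt\leq\delta$. By Gronwall's lemma, up to a small time $t_0$, $x(t)$ stays within $O(\delta)$ of the solution of $\dot x=q(e^{i\phi+x})$, $x(0)=0$. Set $a_k=e^{i\phi+x(t_0)}$.

For even $j$, reversing time gives the same equations with $q$ replaced by $-q$.
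\end{proof}

\subsection{The sets $\cU_r$}\label{sec:undivided}

\begin{proposition}\label{centers}
Every $\eps_*\in\cU_r$ has a neighborhood in which, for large $k$, $\eps\in\Sigma_k$ if and only if an outer root is a center.
\end{proposition}

\begin{proof}
A field with a center is not structurally stable. Conversely, suppose that along a sequence $k\to\infty$, $\eps\to\eps_*$, there is a homoclinic loop $\gamma$ and no outer center. We may assume that the direction in which $\gamma$ leaves $\infty$ tends to some $\phi_*$. By Proposition~\ref{phases}(1) and compactness, $\gamma$ eventually avoids any given disk $\{|z|\leq\rho\}$ with $\rho<1$.

Let $\eta>0$. Choose two angles close to $\phi_*\pm\eta/2$ that do not correspond to tangencies. If $\rho$ is close to $1$, Lemma~\ref{enter} gives two separatrices that join $\infty$ to $\{|z|\leq\rho\}$ and stay close to these directions. The loop $\gamma$ cannot meet them. So $\gamma$ and one of its sides lie in
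$$\{|z|>\rho,\ |\arg z-\phi_*|<\eta\}.$$
Since $\eta$ is arbitrary, both asymptotic directions of $\gamma$ tend to $\phi_*$. If $e^{i\phi_*}$ were not a tangency, Lemma~\ref{enter} would apply to one end of $\gamma$ and take it into a fixed smaller disk. So $e^{i\phi_*}$ is a tangency, and $\kappa(e^{i\phi_*})>0$.

The singular points on the narrow side of $\gamma$ are consecutive outer roots $z_l,\dots,z_{l+p-1}$, all tending to $e^{i\phi_*}$. If $p=1$, then $\nu_l$ is real and $z_l$ is a center. So $p\geq2$. This side contains their periodic domains, so by \eqref{spacing} its opening is at least
$$\alpha_{l+p-1}-\alpha_l+\frac\pi k>\frac{(2p-1)\pi}{k}.$$
This contradicts Lemma~\ref{loops}(2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(1)]
By \eqref{eigen} and \eqref{xi}, a point $z=e^x$ is an outer center exactly when
\begin{equation}\label{system}
\Re\xi(x)=0,\qquad\Re\big(q(z)-\delta zq'(z)\big)=0,
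\end{equation}
and $\Im\xi(x)\in2\pi\delta\Z$. For $\delta=0$, the solutions of \eqref{system} are the $2r-2$ tangencies, and they are nondegenerate. For small $\delta$ there are thus exactly $2r-2$ solutions $x_a(\delta,\eps)$ modulo $2\pi i$, depending analytically on $(\delta,\eps)$. Put $\Theta_a=\Im\xi(x_a)$.

By varying $\eps\in\C^m$ we can add to $\Re q(e^{i\phi})$ any real trigonometric polynomial of degree at most $m-2$. Such a polynomial takes arbitrary values at the $2r-2\leq2m-4$ tangencies. So the tangencies can be moved independently. They are unchanged when $Q$ is multiplied by a positive number, so this remains true on $\S$.
\end{proof}

\subsection{The set $\cD$}
Let $\eps_*\in\cD$, and let $\gamma$ be a chord from $e^{i\phi_*}$ to $e^{i\psi_*}$. For $(\phi,\eps)$ near $(\phi_*,\eps_*)$, the chord starting at $e^{i\phi}$ ends at $e^{i\sigma(\phi,\eps)}$. The real analytic function $\sigma$ is the \emph{exit map}.

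\begin{proposition}\label{walls}
There are an interval $I$ around $\phi_*$, a neighborhood $B$ of $\eps_*$, and functions $\sigma_k$ converging to $\sigma$ in $C^\infty(I\times B)$, such that the following holds for large $k$, $\eps\in B$, and odd $j$ with $\phi_j\in I$.
\begin{enumerate}
\item If $\sigma_k(\phi_j,\eps)=2\pi n/k$, then $s_j$ and $s_{2n}$ form a homoclinic loop.
\item If $\eps\notin\Sigma_k$, the phase portrait determines the integer $\lfloor k\sigma_k(\phi_j,\eps)/2\pi\rfloor$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\Lambda$ be a small segment transverse to $\gamma$ at an interior point. Let $y_k^-(\phi,\eps)$ be the point where the trajectory of $P$ from $a_k(\phi,\eps)$ first meets $\Lambda$. Define $y_k^+(\psi,\eps)$ in the same way in negative time, for $\psi$ in a small interval $J$ around $\psi_*$.

On compact subsets of $\D$, $P$ tends to $Q$ with all derivatives. By Lemma~\ref{enter}, the functions $y_k^\pm$ converge in $C^\infty$ to the corresponding transition maps of $Q$ from $\T$ to $\Lambda$. These are local diffeomorphisms. We define $\sigma_k$ by $y_k^+(\sigma_k,\eps)=y_k^-(\phi,\eps)$, shrinking $I$ and $B$ so that its values stay well inside $J$. This gives (1).

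For $\phi_{2n}\in J$, consider the tail of $s_{2n}$ from $y_k^+(\phi_{2n},\eps)$ to $\infty$. By Lemma~\ref{enter}, these tails lie in a thin simply connected neighborhood of the final part of $\gamma$ and of the ray from $e^{i\psi_*}$ to $\infty$. Two consecutive tails and the segment of $\Lambda$ between them bound a domain $V_n$ in this neighborhood, and the $V_n$ are disjoint. The flow crosses $\Lambda$ into $V_n$, since backward trajectories from $\Lambda$ leave the neighborhood without meeting the tails. So $V_n$ is positively invariant. The only germ of separatrix at $\infty$ inside it is that of $s_{2n+1}$.

Let $\eps\notin\Sigma_k$. No trajectory in $V_n$ goes to $\infty$ in positive time, so every regular point of $V_n$ tends to a sink in $V_n$. Basins are open and the regular points of $V_n$ form a connected set, so this sink is unique. Now $s_j$ enters $V_n$ for $n=\lfloor k\sigma_k(\phi_j,\eps)/2\pi\rfloor$. Among the indices considered, this $n$ is therefore the only one for which $s_j$ and $s_{2n+1}$ land at the same point.
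\end{proof}

\section{The size of the regions}

\subsection{Rigidity of the exit map}
Let $\iota(z)=1/\ov z$. For a rational $1$-form $\upsilon$, put $\upsilon^\sharp=\ov{\iota^*\upsilon}$. This is a rational form, and $\upsilon-\upsilon^\sharp=2i\Im\upsilon$ along $\T$. A pole $a$ of $\upsilon$ gives a pole $\iota(a)$ of $\upsilon^\sharp$, with conjugate residue. Set
$$\upsilon=dz/Q,\qquad\varpi=\upsilon-\upsilon^\sharp .$$

\begin{definition}
The parameter $\eps$ is \emph{general} if
\begin{enumerate}
\item $Q$ has degree $m-1$ and simple zeros;
\item the set $\Pi\subset\C\mathbb P^1$ of poles of $\upsilon$ is disjoint from $\iota(\Pi)$;
\item the residues of $\varpi$ at its poles have pairwise distinct arguments.
\end{enumerate}
\end{definition}

For $m=2$ the set $\Pi$ contains $\infty$. In all cases $\varpi$ then has at least four poles, all simple.

Almost every parameter is general. This is clear for (1) and (2). For (3), the ratio of the residues of $\upsilon$ at two poles $a,b$ is $-1$ if $m\leq3$. If $m\geq4$, it is the nonconstant function $-\prod_c\frac{b-c}{a-c}$, where $c$ runs over the other zeros. So almost surely it is not positive. A coincidence of arguments between a pole in $\Pi$ and one in $\iota(\Pi)$ occurs for only finitely many of the polynomials $e^{i\vartheta}Q$.

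\begin{proposition}\label{rigidity}
Let $\eps_*\in\cD$ be general and let $\sigma$ be an exit map. As $\phi$ runs over any interval in its domain, the covectors $d_\eps\sigma(\phi,\eps_*)$ span $T^*_{\eps_*}\S$.
\end{proposition}

\begin{proof}
Let $R$ be a tangent vector annihilated by all of them, viewed as a polynomial of degree less than $m$. Put $\upsilon_1=R\,dz/Q^2$ and $\varpi_1=\upsilon_1-\upsilon_1^\sharp$. Along the chords,
$$\Im\int_{e^{i\phi}}^{e^{i\sigma}}\upsilon=0,\qquad\Im\int_{e^{i\phi}}^{e^{i\sigma}}\upsilon_1=0,$$
the second identity being the derivative of the first in the direction $R$. The map $e^{i\phi}\mapsto e^{i\sigma(\phi,\eps_*)}$ extends to a holomorphic germ $f\neq\mathrm{id}$. Differentiating both identities in $\phi$ gives $f^*\varpi=\varpi$ and $f^*\varpi_1=\varpi_1$.

Suppose that the rational function $g=\varpi_1/\varpi$ is not constant. Then $g$ and $\varpi/dg$ are invariant under $f$. By L\"uroth's theorem, they generate a field $\C(\Psi)$ for some rational map $\Psi$. We have $\Psi\circ f=\Psi$, so $\deg\Psi\geq2$. Moreover $\varpi=\Psi^*\varpi_0$ for a rational form $\varpi_0$, whose poles must be simple.

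Every point above a pole of $\varpi_0$ is a pole of $\varpi$, and its residue is a positive integer multiple of the residue of $\varpi_0$. By condition (3), each pole of $\varpi$ is therefore alone in its fiber. So $\Psi$ is totally ramified at four points at least, which contradicts the Riemann--Hurwitz formula.

Hence $g$ is constant. It is real, as one sees on $\T$. Thus $\upsilon_1-g\upsilon=(\upsilon_1-g\upsilon)^\sharp$. The left side has its poles in $\Pi$ and the right side in $\iota(\Pi)$, so both vanish. This gives $R=gQ$, and $R=0$ because $R$ is tangent to $\S$.
\end{proof}

\subsection{The diameter}

\begin{proposition}\label{diameter}
Every general $\eps_*\in\cD$ has arbitrarily small neighborhoods $B'\Subset B$ with the following property. For $L\geq1$ and large $k$, and for all $\eps\in B'\smallsetminus\Sigma_k$ outside a set of measure at most
$$C\Big(\frac1L+\frac{\log k}{k}\Big),$$
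every $\eps'\in B\smallsetminus\Sigma_k$ with the same phase portrait as $\eps$ lies within $CLk^{-2}$ of $\eps$. So does the whole region of $\eps$. The constant $C$ does not depend on $L$.
\end{proposition}

Note that $\Sigma_k\cap B$ has measure zero, by Corollary~\ref{admissible}.

\begin{proof}
\noindent{\bf Choice of coordinates.}
By Proposition~\ref{rigidity}, the analytic curve $\phi\mapsto d_\eps\sigma(\phi,\eps_*)$ spans a space of dimension $d\geq3$. So it is not contained in a line, and $d_\eps\sigma$ and $d_\eps\partial_\phi\sigma$ are independent except at isolated values of $\phi$. Choose $d$ angles $\phi^1,\dots,\phi^d$ where this independence holds, and such that the functions $x_p=\sigma(\phi^p,\cdot)$ are local coordinates on $\S$.

Let $B'\Subset B$ be small cubes in these coordinates, and $I_p$ a small interval around $\phi^p$. For large $k$, all $\phi\in I_p$ and all $x,x'\in B$, we have
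\begin{equation}\label{almostlinear}
\big|\sigma_k(\phi,x')-\sigma_k(\phi,x)-(x_p'-x_p)\big|\leq\tfrac12\|x'-x\|_\infty .
\end{equation}
For distinct $\phi,\phi'\in I_p$, put
$$u=\sigma_k(\phi,\cdot),\qquad v=\frac{\sigma_k(\phi',\cdot)-\sigma_k(\phi,\cdot)}{\phi'-\phi}.$$
The map $(u,v)$ is $C^3$-close to the submersion $(\sigma,\partial_\phi\sigma)(\phi^p,\cdot)$. If $B$ and $I_p$ are small enough, adding $d-2$ fixed linear functions turns it into a coordinate system on $B$, with uniform $C^3$ bounds on it and on its inverse.

Let $\eps$ be random, with a smooth density compactly supported in $B$ and bounded below on $B'$. Then $(u,v)$ has a density whose support and Lipschitz constant are bounded uniformly in $k,\phi,\phi'$.

\smallskip\noindent{\bf The second moment.}
Let $\ell=L/k$, and let $\chi$ be the indicator function of $(0,\ell)+\Z$ or of $(-\ell,0)+\Z$. If $f$ is Lipschitz with bounded support and $|n|\geq1$, then cutting the line into periods gives
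\begin{equation}\label{average}
\int\chi(b+nv)f(v)\,dv=\ell\Big(\int f+O(1/|n|)\Big),
\end{equation}
uniformly in $b$. Consider the random variables
$$X_j=\chi\Big(\frac{k\sigma_k(\phi_j,\eps)}{2\pi}\Big),\qquad X=\sum_jX_j,$$
where $j$ runs over the $M$ odd integers with $\phi_j\in I_p$. The number $M$ is of order $k$. By \eqref{average}, $\mathbb EX_j=\ell(1+O(1/k))$. For $j'=j+2n$, $n\neq0$, the choice $\phi=\phi_j$, $\phi'=\phi_{j'}$ gives
$$X_jX_{j'}=\chi\Big(\frac{ku}{2\pi}\Big)\,\chi\Big(\frac{ku}{2\pi}+nv\Big).$$
Applying \eqref{average} first in $v$ and then in $u$, we get $\mathbb EX_jX_{j'}=\ell^2(1+O(1/|n|))$. So the variance of $X$ is $O(M\ell+\ell^2M\log M)$. By Chebyshev's inequality,
$$\mathbb P(X=0)=O\Big(\frac1L+\frac{\log k}k\Big).$$

\smallskip\noindent{\bf Conclusion.}
Discard the events $X=0$, for all $p$ and both choices of $\chi$. Let $\eps\in B'\smallsetminus\Sigma_k$ be a remaining parameter. For each $p$ there are odd $j,j'$ with $\phi_j,\phi_{j'}\in I_p$, such that $\sigma_k(\phi_j,\eps)$ lies above a point of $\frac{2\pi}k\Z$ and $\sigma_k(\phi_{j'},\eps)$ lies below one, each by less than $2\pi L/k^2$. If $\eps'$ has the same phase portrait, Proposition~\ref{walls}(2) gives
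$$\sigma_k(\phi_j,\eps')-\sigma_k(\phi_j,\eps)>-\frac{2\pi L}{k^2},\qquad\sigma_k(\phi_{j'},\eps')-\sigma_k(\phi_{j'},\eps)<\frac{2\pi L}{k^2}.$$
Let $x,x'$ be the coordinates of $\eps,\eps'$, and take $p$ with $|x_p'-x_p|=\|x'-x\|_\infty$. By \eqref{almostlinear}, one of the two inequalities gives $\|x'-x\|_\infty\leq4\pi L/k^2$.

The region of $\eps$ is connected and has constant phase portrait. For large $k$ it therefore cannot leave $B$.
\end{proof}

\begin{remark}
For $m=1$ the exit map is a reflection, and $v$ is constant. The homoclinic bifurcations then occur simultaneously in large groups. This explains why \cite{CR} finds only $2k$ regions.
\end{remark}

\subsection{The inradius}

\begin{proposition}\label{inradius}
For $0<\eta<1$ and large $k$, the set of $\eps\in K$ at distance less than $\eta k^{-2}$ from $\Sigma_k$ has measure at most $C\eta$.
\end{proposition}

\begin{proof}
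Let $\theta(\eps)$ be the least $|\beta|$ for which $e^{i\beta}P_\eps$ has a homoclinic loop. Near $K$, the function $\theta$ vanishes exactly on $\Sigma_k$. By Corollary~\ref{admissible}, it suffices to show that $\theta$ is locally Lipschitz on a fixed neighborhood of $K$, with a constant independent of $k$.

Let $\gamma$ be a loop realizing $\theta(\eps)$, and let $\tau=\int_\gamma dz/P$. The form $dz/P$ has constant argument along $\gamma$, and $\gamma$ avoids the periodic domains. By Lemma~\ref{lowerP},
$$\Big|\frac{\partial\tau}{\partial\eps_l}\Big|=\Big|\int_\gamma\frac{z^l}{P}\,\frac{dz}{P}\Big|\leq C\int_\gamma\Big|\frac{dz}P\Big|=C|\tau|.$$
So the derivatives of $\arg\tau$ are bounded. By Lemma~\ref{loops}(3), $\theta(\eps')\leq\theta(\eps)+C'|\eps'-\eps|$ for $\eps'$ sufficiently close to $\eps$.

Moreover $\theta$ is lower semicontinuous, because structural stability is open. Along a geodesic $\eps(s)$ of $\S$, the inequality $\theta(\eps(s))\leq\theta(\eps(0))+C's$ therefore holds on a closed set. It also extends to the right of each point of this set, so it holds everywhere. Reversing the geodesic gives the Lipschitz bound.
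\end{proof}

\section{The periodgon and the number of regions}\label{sec:count}

By Corollary~\ref{admissible}, the diagram $\Sigma_k$ is contained in $O(k^2)$ sets of the form $\Im\tau=0$. As algebraic functions, the admissible sums $\tau$ have unbounded degree. We shall instead treat $1/k$ as a continuous parameter, and use two published theorems.

\begin{theorem}[Basu {\cite[Section 2.1]{Ba}}]\label{Basu}
Let $B\subset\R^N$ and $Y\subset\R^N\times\R^{N'}$ be closed sets definable in an o-minimal structure, with $\dim B=d$. Then the complement in $B$ of the union of any $n\geq1$ fibers $Y_y$, $y\in\R^{N'}$, has at most $Cn^d$ components, where $C$ depends only on $B$ and $Y$.
\end{theorem}

\begin{theorem}[van den Dries--Speissegger \cite{DSp}]\label{RG}
There is an o-minimal structure $\R_{\mathcal G}$ that defines the restrictions of real analytic functions to compact boxes, and also the following functions. Let $V$ be a polydisk centered at a point of $\R^N$, and
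$$H_p=\{|h|<h_0,\ |\arg h|<\tfrac{3\pi}4\}\cup\{|h|<h_0/p\},\qquad p\geq1 .$$
Let $f=\sum_pf_p$, where $f_p$ is holomorphic on $H_p\times V$ and $\sup|f_p|$ decreases geometrically. Then $\Re f$ and $\Im f$ are definable on $[0,h_1]\times V'$, for every compact box $V'\subset V\cap\R^N$ and small $h_1>0$.
\end{theorem}

Such a decomposition is Tougeron's form of $1$-summability in $h$ \cite{To}.

\subsection{The general case}

\begin{proof}[Proof of Theorem~\ref{main}(3)(a)]
It suffices to treat a small closed ball $B\subset\Omega$ and an integer $A$. By \eqref{eigen} and \eqref{xi}, the outer periods have the form $\nu_l=\delta N(2\pi l\delta,\delta,\eps)$, where $N$ is analytic up to $\delta=0$. The Euler--Maclaurin formula gives an analytic function $G$ such that
$$\sum_{l\leq n<l'}\nu_n=G(2\pi l'\delta,\delta,\eps)-G(2\pi l\delta,\delta,\eps)+O(\delta^{A+4}),\qquad 0\leq l\leq l'\leq3k .$$
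The inner periods are exponentially close to those of $Q$. So each admissible sum $\tau$ is within $\delta^{A+3}$ of a function $\tilde\tau$ taken from finitely many fixed analytic families.

By Corollary~\ref{admissible}(1), the $O(k^2)$ sets
$$\{\eps\in B:\ |\Im\tilde\tau|\leq\delta^{A+3},\ |\tilde\tau|\geq T_1\delta/2\}$$
cover $\Sigma_k\cap B$. On such a set, $\tau$ makes an angle $O(\delta^{A+2})$ with the real axis. So their union has measure $O(\delta^A)$ by Corollary~\ref{admissible}(2). By Theorem~\ref{Basu}, its complement has $O(k^{2d})$ components, and each is contained in a region.
\end{proof}

\subsection{The case without inner roots}
Here the vertices of the periodgon are given by an exact formula.

\begin{proposition}\label{vertices}
Let $B\subset\S$ be a closed ball on which $Q$ has no zero in $\ov\D$, and fix a branch of $\log Q$. Let $c_p(h,\eps)$ be the coefficient of $z^{p-1}$ in $Q^{ph-1}$, and
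\begin{equation}\label{F}
F(\phi,h,\eps)=\sum_{p\geq1}\frac{\pi h\,c_p(h,\eps)}{\sin(\pi ph)}\,e^{ip\phi}.
\end{equation}
\begin{enumerate}
\item For some $h_1>0$, $F$ is continuous and definable in $\R_{\mathcal G}$ on $[0,2\pi]\times[0,h_1]\times B$.
\item For large $k$ and $h=\frac1{k+1}$, the periods of $P_\eps$, in cyclic order, are
$$\nu_l=F(2\pi lh,h,\eps)-F(2\pi(l+1)h,h,\eps),\qquad 0\leq l\leq k .$$
\end{enumerate}
\end{proposition}

\begin{proof}
(1) There are $\rho>1$ and $M$ such that $|\log Q|\leq M$ for $|z|\leq\rho$ and $\eps$ in a neighborhood of $B$ in $\C^m$. Cauchy's estimate gives $|c_p|\leq C\rho^{-p}e^{Mp|h|}$. Choose $0<h_0\leq\frac1{2m}$ and $\eta>0$ with $\vartheta=\rho^{-1}e^{Mh_0+\eta}<1$, and let $|\Im\phi|<\eta$.

Outside the disks $|ph-n|<\frac14$, $n\in\Z$, the sine is bounded below. There, the $p$-th term of \eqref{F} is $O(\vartheta^p)$ as long as $|ph|\leq ph_0+\frac12$. The disks that meet $H_p$ have $0\leq n\leq ph_0+\frac14$, and the singularity at their center is removable. For $n=0$ this is due to the factor $h$. For $n\geq1$ we have $p\geq3$, and $Q^{n-1}$ is a polynomial of degree at most
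$$(n-1)(m-1)<p/2<p-1,$$
so $c_p$ vanishes at $ph=n$. By the maximum principle, the $p$-th term is $O(\vartheta^p)$ on all of $H_p$. Theorem~\ref{RG} now applies on finitely many boxes covering $[0,2\pi]\times B$.

(2) For small $h$, the map $Z=zQ^{-h}$ is a coordinate close to the identity on a neighborhood of $\ov\D$. In this coordinate,
$$P=Q\cdot(1+Z^{k+1}),\qquad\frac{dz}Q=\sum_{p\geq1}c_pZ^{p-1}dZ,$$
since the residue of $Z^{-p}dz/Q$ at $0$ is $c_p$. The roots are $Z_l=e^{i\pi(2l+1)h}$, and their periods are $\nu_l=-2\pi ih\sum_pc_pZ_l^p$. It remains to use the identity
$$2i\sin(\pi ph)\,Z_l^p=e^{2\pi i(l+1)ph}-e^{2\pi ilph}.$$
The terms with $ph\in\Z$ contribute $0$ to both sides of the claimed formula.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{main}(3)(b)]
By Corollary~\ref{admissible}(1), $\Sigma_k\cap B$ lies in the union of the zero sets of the functions $\Im\tau$, where
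$$\tau=F(2\pi lh,h,\cdot)-F(2\pi l'h,h,\cdot)\not\equiv0,\qquad0\leq l<l'\leq k .$$
Each $\Im\tau$ is real analytic. It is not identically zero, since $R_\beta$ multiplies $\tau$ by $e^{-i\beta}$. So the union is nowhere dense, and each component of $B\smallsetminus\Sigma_k$ contains a component of its complement. By Proposition~\ref{vertices} and Theorem~\ref{Basu}, this complement has $O(k^{2d})$ components.
\end{proof}

\begin{remark}
Since $F(\phi,0,\eps)=\int_0^{e^{i\phi}}dz/Q$, the boundary of the periodgon converges to the image of $\T$ under the time coordinate of $Q$. It is conjectured in \cite{KR} that the periodgon has no self-intersection when $m=2$, away from certain slits. The analogous statement is false for $m\geq5$ and large $k$. Indeed, take $Q$ proportional to $(1-\rho z)^4$, with $\frac{\sqrt3}2<\rho<1$. The limit curve is similar to the image of the circle $|w-1|=\rho$ under $w\mapsto w^{-3}$. It crosses itself transversally at the images of the points with $\arg w=\pm\frac\pi3$. These crossings persist on an open set of parameters.
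\end{remark}

\section{Generic $m$-parameter perturbations of a parabolic point}

Let $\omega_\eps(z)=\sum_lb_l(\eps)z^l$ be a holomorphic $m$-parameter unfolding of $\omega_0=z^{k+1}+O(z^{k+2})$. As in \cite{KR}, it is \emph{generic} if $(b_0,\dots,b_{m-1})$ is a local coordinate system in $\eps$. We then reparametrize so that $b_l=\eps_l$ for $l<m$.

In a small disk $|z|\leq\rho$, we replace $s_j$ by the trajectory of the point $\rho e^{i\phi_j}$, followed forward for odd $j$ and backward for even $j$. When all these trajectories land at singular points in the disk, they define a phase portrait as before.

\begin{theorem}
Let $\omega_\eps$ be generic and $\rho$ small. Let $e\in\S\smallsetminus\Sigma_k$ and $\eps_l=\zeta^{k+1-l}e_l$. For all small $\zeta>0$, the field $\omega_\eps$ has the same phase portrait as $P_e$. Consequently, there is $c_m>0$ such that, for large $k$, every generic $m$-parameter unfolding displays at least $c_mk^{4m-2}$ phase portraits in each neighborhood of $\eps=0$.
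\end{theorem}

\begin{proof}
Put $z=\zeta Z$ and $Y(Z)=\zeta^{-k-1}\omega_\eps(\zeta Z)$. For $m\leq l\leq k$ we have $b_l=O(\zeta^{k+2-m})$, so the coefficient of $Z^l$ in $Y$ is $O(\zeta)$. Thus $Y\to P_e$ locally uniformly, and
$$Y=Z^{k+1}\big(1+O(\rho+\zeta+1/R)\big)\qquad\text{for }R\leq|Z|\leq\rho/\zeta .$$
Fix $R$ large and $j$ odd. In the coordinate $w=-Z^{-k}$, the field is close to the constant $k$. So the trajectory of the marked point stays in $|\arg w|\leq\frac\pi4$, with $|Z|$ decreasing, until it reaches a point $Z_\zeta$ of modulus $R$.

Its travel time can be computed along the ray $\arg Z=\phi_j$ and an arc of $|Z|=R$. By dominated convergence, $\int_\infty^{Z_*}dZ/P_e$ is real and positive for every limit point $Z_*$ of $Z_\zeta$. So $Z_*$ lies on the separatrix $s_j$ of $P_e$. This separatrix tends to a hyperbolic sink, hence for small $\zeta$ our trajectory tends to the nearby sink of $Y$. Even $j$ are treated by reversing time. The last statement follows from Theorem~\ref{main}(2)(b).
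\end{proof}

\section{Perspectives}\label{sec:perspectives}

\subsection{The total number of regions}
We expect that $\S\smallsetminus\Sigma_k$ has $O(k^{4m-2})$ components in all. Two sources of additional regions remain to be excluded. The first is a neighborhood of $\S\smallsetminus\Omega$, where zeros of $Q$ collide or reach the circle. The second is the very small set discarded in Theorem~\ref{main}(3)(a). There a zero $a\in\D$ contributes oscillating terms of order $a^k$ to the periods, so Proposition~\ref{vertices} does not extend as it stands.

\subsection{A growing number of parameters}
Our constants depend on $m$. It would be interesting to let $m$ grow with $k$, and to follow the transition from $k^{4m-2}$ to the Catalan number $\frac1{k+1}\binom{2k}k$ reached at $m=k$.

\begin{thebibliography}{DES}

\bibitem[Ba]{Ba} S. Basu, \emph{Combinatorial complexity in o-minimal geometry}, Proc. London Math. Soc. \textbf{100} (2010), 405--428.

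\bibitem[BS]{BS} S. H. Boyd and M. J. Schulz, \emph{Geometric limits of Mandelbrot and Julia sets under degree growth}, arXiv:1109.2166.

\bibitem[BK]{BK} M. Brame and S. Kaschner, \emph{Geometric limits of Julia sets for sums of power maps and polynomials}, arXiv:1904.08543.

\bibitem[BD]{BD} B. Branner and K. Dias, \emph{Classification of complex polynomial vector fields in one complex variable}, J. Difference Equ. Appl. \textbf{16} (2010), 463--517.

\bibitem[CR]{CR} A. Ch\'eritat and C. Rousseau, \emph{Dynamics of generic $1$-parameter perturbations of a vector field with a singular point of codimension $k$}, arXiv:1701.03276.

\bibitem[DES]{DES} A. Douady, F. Estrada and P. Sentenac, \emph{Champs de vecteurs polynomiaux sur $\C$}, manuscript, 2005.

\bibitem[DSp]{DSp} L. van den Dries and P. Speissegger, \emph{The field of reals with multisummable series and the exponential function}, Proc. London Math. Soc. \textbf{81} (2000), 513--565.

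\bibitem[HI]{HI} E. Hrushovski and M. Itai, \emph{On model complete differential fields}, Trans. Amer. Math. Soc. \textbf{355} (2003), 4267--4296.

\bibitem[KR]{KR} M. Klime\v{s} and C. Rousseau, \emph{Generic $2$-parameter perturbations of parabolic singular points of vector fields in $\C$}, arXiv:1710.00883.

\bibitem[Ko]{Ko} V. Kostov, \emph{Versal deformations of differential forms of degree $\alpha$ on the line}, Funct. Anal. Appl. \textbf{18} (1984), 335--337.

\bibitem[Ma]{Ma} P. Major, \emph{Poisson law for the number of lattice points in a random strip with finite area}, Probab. Theory Related Fields \textbf{92} (1992), 423--464.

\bibitem[R]{R} C. Rousseau, \emph{Two-parameter unfolding of a parabolic point of a vector field in $\C$ fixing the origin}, Ann. Fac. Sci. Toulouse Math. \textbf{30} (2021), 139--169.

\bibitem[To]{To} J.-C. Tougeron, \emph{Sur les ensembles semi-analytiques avec conditions Gevrey au bord}, Ann. Sci. \'Ecole Norm. Sup. \textbf{27} (1994), 173--208.

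\end{thebibliography}

\end{document}
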